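# Onset of Antiferromagnetic Spatial Order in a Quenched One-dimensional Spinor Gas: Solution in the Weak-Noise Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the multimode dynamics of an antiferromagnetic spin-1 condensate quenched to negative quadratic Zeeman shift, through and beyond the saturation of its instability. The solution applies to the truncated Wigner model of a uniform one-dimensional gas, and we prove that it is exact in the limit of weak noise. It gives the spin-density correlation matrix in closed form. After saturation, the deficit in the correlation between $m_F=+1$ and $m_F=-1$ atoms grows at twice the rate of the original population growth. However weak the noise, the two densities differ locally by a factor of order one shortly afterwards. We obtain this time and the resulting density profiles explicitly.

---

When a many-body system is left in an unstable state, microscopic noise selects the macroscopic pattern that it forms. Cosmological defects and magnetic domains both arise in this way [1,2]. Theory is usually under control at early times, when the modes grow independently, and at late times, when scaling laws apply. The stage in between, where many modes saturate together, is mostly left to simulation.

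Spinor condensates allow this stage to be watched directly. Vinit, Bookjans, Sá de Melo and Raman [3] prepared an elongated sodium condensate in $m_F=0$ and switched the quadratic Zeeman shift $q$ to a small negative value. They measured the local covariances $R_{ij}$ of the three spin densities. At first these obeyed $R_{+-}\approx R_{--}\approx-R_{0-}/2$, as expected for pair creation. After saturation $R_{+-}$ fell away from $R_{--}$, and the pattern became finer. Their truncated Wigner simulations showed that vacuum noise alone produces such a decay, but gave no law for it.

Later work has not, to our knowledge, supplied one. Bogoliubov theory [4–6] describes the spatial modes only before the condensate is depleted. Single-mode theory [7,8] includes depletion but has no local magnetization. The growth of axial magnetization and the decay of $R_{+-}$ have since been studied in two dimensions, experimentally [9] and numerically [10,11]. Simulations have also addressed late-time solitons in one dimension [12], and the breakdown of locally single-mode motion in ferromagnetic gases with $\psi_+=\psi_-$ [13].

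Here we derive the correlations analytically, with controlled errors. The idea of passing an amplified Gaussian field through the local nonlinear flow is due to Suzuki [14] and to Kawasaki, Yalabik and Gunton [15]. It was made rigorous for the dissipative Allen–Cahn equation in Ref. [16]. In our Hamiltonian problem that approximation gives $n_+=n_-$ identically, so the decay lies entirely beyond it. To control the corrections we adapt Grenier's method of high-order approximate solutions [17]. We then extract them by integrating conservation laws along a separatrix, in the spirit of Melnikov's method.

We consider a uniform gas of line density $\bar n$ on a ring of length $L$, with density and spin couplings $c_0,c_2>0$. Energy, density, length and time are measured in units of $c_2\bar n$, $\bar n$, $\xi=\hbar/\sqrt{m_ac_2\bar n}$ and $\hbar/(c_2\bar n)$, where $m_a$ is the atomic mass. The energy density is

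$$\mathcal E=\tfrac12|\partial_x\psi|^2+\tfrac c2(n-1)^2+h,\qquad h=\tfrac12(n^2-|\Theta|^2)-Q(n_++n_-).$$

Here $\psi=(\psi_+,\psi_0,\psi_-)$, $n_i=|\psi_i|^2$, $n=\sum_i n_i$, $c=c_0/c_2$ and $Q=-q/(c_2\bar n)$. The sign of $\psi_+$ is chosen so that $\Theta=\psi_0^2+2\psi_+\psi_-$, and $n^2-|\Theta|^2\ge0$ is the squared spin density. We allow any $0<Q<1$; the experiment had $Q=0.035$. The equations of motion are

$$\begin{aligned}i\partial_t\psi_\pm&=-\tfrac12\partial_x^2\psi_\pm+[(c+1)n-c-Q]\psi_\pm-\Theta\psi_\mp^*,\\ i\partial_t\psi_0&=-\tfrac12\partial_x^2\psi_0+[(c+1)n-c]\psi_0-\Theta\psi_0^*.\end{aligned}\tag{1}$$

As in the simulations of Ref. [3], only the $\pm1$ states are seeded. Initially $\psi_0=1$ and $\psi_\pm=\sum_{|k|\le k_c}\eta_{\pm,k}e^{ikx}$. The $\eta$ are independent complex Gaussians of variance $\varepsilon/L$, with $\varepsilon=1/(2\bar n\xi)$ for vacuum noise. All averages below refer to this ensemble.

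Write $Q=2\sin^2\alpha$ with $0<\alpha<\pi/4$, so that the fastest growth rate is $\gamma=\sin2\alpha$. The saturation time $t_*$ and the coherence length $\ell$ are the large solution of

$$\ell^2=2t_*\cot2\alpha,\qquad \varepsilon e^{2\gamma t_*}=4\sqrt{2\pi}\,\gamma^2\ell\cos^2\alpha .\tag{2}$$

The weak-noise limit is $\varepsilon\to0$ at fixed $Q$, $c$ and $k_c$, with $L/\ell\to\infty$ and $L\le\ell^p$ for an arbitrary fixed $p$. We use the variables $X=x/\ell$, $s=\gamma(t-t_*)$ and $y=e^{2s}$.

We will show that each run is governed by one complex Gaussian field $A(X)$, with limiting covariance $\langle A(X)A^*(X')\rangle=e^{-(X-X')^2/2}$. With $w=e^sA$, the spinor is close to

$$\Psi(w)=\frac{\big(\sqrt2e^{i\alpha}\cos\alpha\;w,\ \ 1-e^{2i\alpha}|w|^2,\ \ \sqrt2e^{i\alpha}\cos\alpha\;w^*\big)}{1+|w|^2}.\tag{3}$$

This state is unmagnetized, but it carries a spin current wherever the phase of $A$ varies. The current builds up a magnetization $M=n_+-n_-$, given to leading order by

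$$M=-\cot\alpha\;\partial_x\frac{\mathrm{Im}(w^*\partial_xw)}{1+|w|^2}.\tag{4}$$

Near a close approach of $A$ to zero we have $w\approx\lambda(x-x_0)+i\mu$, with $\lambda,\mu$ real, up to a constant phase. There $M\propto\partial_x[1+\mu^2+\lambda^2(x-x_0)^2]^{-1}$, which is a pair of adjacent domains of opposite magnetization.

Following Ref. [3], we characterize the ensemble by $S_{ij}(x,x')=\langle\Delta n_i(x)\Delta n_j(x')\rangle$. We begin with the local correlations $R_{ij}=S_{ij}(x,x)$. Define

$$I_j(y)=\int_0^\infty\frac{dr}{y}\,e^{-r/y}\,\frac{r^j}{(1+r)^{2j}} .$$

With $u=1/y$ and $U=e^uE_1(u)$, where $E_1$ is the exponential integral, integration by parts gives

$$I_1=u[(1+u)U-1],\qquad I_2=\tfrac u6\,[2+5u+u^2-u(6+6u+u^2)U].$$

Our first result is the following. *Fix $y_0>0$ and $0<\delta<1$. In the weak-noise limit, with relative errors that vanish uniformly for $y_0\le y\le\ell^{2-\delta}$,*

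$$\langle n_\pm\rangle\simeq(2-Q)I_1,\qquad R_{--}\simeq-\tfrac12R_{0-}\simeq\tfrac14R_{00}\simeq(2-Q)^2(I_2-I_1^2),\tag{5}$$

$$D\equiv1-\frac{R_{+-}}{R_{--}}\simeq\frac{1}{8(1-Q)^2t_*^2}\;\frac{yI_1+y^2I_2}{I_2-I_1^2}.\tag{6}$$

The remaining matrix elements follow from the $+\leftrightarrow-$ symmetry.

The second factor in Eq. (6) depends only on $y$. It tends to 1 as $y\to0$, so the pair correlation remains nearly perfect during linear growth. For large $y$ we have $I_1\simeq(\ln y)/y$ and $I_2\simeq1/(3y)$. Hence, for $1\ll y\le\ell^{2-\delta}$,

$$D\simeq8\gamma^2e^{4\gamma(t-t_d)},\qquad t_d=t_*+\frac{\ln[8(1-Q)\gamma t_*]}{2\gamma}.\tag{7}$$

The deficit grows at the rate $4\gamma$, whereas the populations grew at $2\gamma$. Within the stated window it rises from order $\ell^{-4}$ to order $\ell^{-2\delta}$.

Our second result reaches the time $t_d$ itself. *Suppose in addition that $L\le\ell\ln\ell$, and fix $\kappa=e^{2\gamma(t-t_d)}$. With probability tending to one, and uniformly in $x$,*

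$$y\,n_\pm=\frac{2-Q}{|A|^2}\,\big|1-e^{\pm2i\alpha}\zeta\big|^2+o(1),\qquad \zeta=\kappa|A|^2\,\partial_X^2\ln A^*.\tag{8}$$

*The local polarization $M/(n_++n_-)$ has a limiting distribution whose support is all of $[-1,1]$.*

Thus the local pairing of $+1$ and $-1$ atoms is broken at order one, however small the noise. Saturation takes a time of order $\ln(1/\varepsilon)$, and the further delay $t_d-t_*$ is only of order $\ln\ln(1/\varepsilon)$.

For orientation, the parameters at the trap center in Ref. [3] give $\xi\approx1.9\ \mu$m and $\varepsilon\approx2\times10^{-5}$. Then $t_*\approx33$ ms and $t_d\approx43$ ms, with nothing fitted. The measured correlations peak and separate near 35 ms, although the measured populations rise earlier, near 20 ms. Since we omit the trap and $\gamma t_*$ is only about 6.5, this comparison tests only the time scales.

We now prove these results in five steps. The notation $f\lesssim f'$ means $|f|\le C(\ln\ell)^Cf'$. Constants $C$ may depend on the fixed parameters and on the order of a derivative or an expansion, but not on $\varepsilon$, $x$ or $t$.

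The first step is the linear amplification. Linearize Eq. (1) about $(0,1,0)$. At wavenumber $k$ the pair $(\psi_+,\psi_-^*)$ evolves with the generator

$$\mathcal L_k=-i\begin{pmatrix}\nu&-1\\1&-\nu\end{pmatrix},\qquad \nu=\cos2\alpha+\tfrac12k^2,\qquad \mathcal L_k^2=1-\nu^2\equiv\gamma_k^2 .$$

The generator for $(\psi_0,\psi_0^*)$ has square $-\frac{k^2}2(\frac{k^2}2+2c)$. The identity $e^{t\mathcal L_k}=\cosh\gamma_kt+\mathcal L_k\sinh(\gamma_kt)/\gamma_k$ and its analogue for $\psi_0$ bound all propagators by $Ce^{\gamma t}$, uniformly in $k$. For the seeded modes the bound improves to $Ce^{\gamma t-k^2t/C}$.

When $\nu=\cos2\alpha_k<1$, the growing and decaying eigenvectors are $(e^{\pm i\alpha_k},e^{\mp i\alpha_k})$. The initial coefficient of the growing one has variance $\varepsilon/(2L\gamma_k^2)$.

Let $s_0=-K\ln\ell$ with $K=4p+8$. We define $A$ and an auxiliary field $A_1$ from the linearized solution at $s_0$:

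$$\psi_+^{\rm lin}=\sqrt2e^{i\alpha}\cos\alpha\,e^{s_0}A,\qquad \psi_-^{{\rm lin}*}=e^{s_0}\big(\sqrt2e^{-i\alpha}\cos\alpha\,A+\ell^{-2}A_1\big).$$

Both are stationary circular Gaussian fields with even spectra. We have $\gamma_k=\gamma-\frac12k^2\cot2\alpha+O(k^4)$, and the time at $s_0$ is $t_*[1+o(1)]$. By Eq. (2), the mode variances of $A$ at fixed $k\ell$ are therefore

$$\sqrt{2\pi}\,(\ell/L)\,e^{-k^2\ell^2/2}[1+o(1)].$$

For all $k$ they are at most $C(\ell/L)e^{-k^2\ell^2/C}$. The covariance of $A$ thus converges to the stated limit, together with its derivatives. The same upper bound holds for $A_1$, because $\alpha_k-\alpha=O(k^2)$ and the decaying components are exponentially small.

Let $\Omega$ be the event that every $|\eta_{\pm,k}|\le\sqrt{\varepsilon/L}\,\ln\ell$, and that $A$, $A_1$ and their $X$-derivatives up to a fixed large order are bounded by $\ln\ell$. These fields are trigonometric polynomials of degree $O(L)$. By Bernstein's inequality, each supremum is at most twice the maximum over a grid of $O(L)$ points. Hence $\Omega$ fails with probability at most $CLe^{-(\ln\ell)^2/C}$, which is smaller than any power of $1/\ell$. We work on $\Omega$ until the fourth step.

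Put $v=\psi-(0,1,0)$ and $\|v\|=\sum_k(1+\ell|k|)^m|v_k|$. This norm is submultiplicative and controls $m$ derivatives in $X$. For $t\ge t_*/2$ the factor $e^{-k^2t/C}$ absorbs the weight, so $\|v^{\rm lin}\|\le CL\,e^s\ln\ell$. For $t<t_*/2$ the weight costs a factor $C\ell^m$, but then $e^{s/4}\le e^{-\ell^2/C}$. In both cases $\|v^{\rm lin}\|\le\ell^{p+1}e^{3s/4}$ for $s\le s_0$ and small $\varepsilon$.

The nonlinear terms are quadratic and cubic in $v$. Duhamel's formula and a continuity argument then give

$$\|v-v^{\rm lin}\|\le C\int_{-\infty}^se^{s-s'}\ell^{2p+2}e^{3s'/2}ds'\le C\ell^{2p+2}e^{3s/2}.$$

At $s_0$ this is $C\ell^{-2}e^{s_0}$. Expanding Eq. (3) for small $w$, we obtain for each fixed $m$

$$\partial_X^m[\psi-\Psi(w)]\lesssim\ell^{-2}e^{s_0}\qquad\text{at }s=s_0.\tag{9}$$

It is important below that $K$ does not depend on $m$.

The second step carries this estimate through saturation. Write Eq. (1) as

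$$\gamma\partial_s\psi=\mathcal F(\psi)+\tfrac i2\ell^{-2}\partial_X^2\psi,$$

where $\mathcal F$ is a cubic polynomial in $\psi$ and $\psi^*$. The state (3) has $n=1$ and $\Theta=(1+e^{4i\alpha}|w|^2)/(1+|w|^2)$. Substitution shows that $\gamma\partial_s\Psi=\mathcal F(\Psi)$. Thus at each $X$, $\Psi$ is the single-mode separatrix from $(0,1,0)$ to $-e^{2i\alpha}(0,1,0)$.

The Jacobians $\mathcal F'$ at these two end points are related by a phase rotation, and both generate propagators bounded by $Ce^{s-s'}$. Along the orbit, $\mathcal F'(\Psi)$ differs from the first by $O(|w|)$ for $|w|\le1$, and from the second by $O(1/|w|)$ for $|w|\ge1$. These differences have bounded integrals over $s$. By Gronwall's inequality, the propagator of $\mathcal F'(\Psi)$ is also at most $Ce^{s-s'}$, uniformly in $A$.

Gradients become large where $A$ is small. To track them we introduce the weights

$$b=1+e^s,\qquad \beta=1+\frac1{e^{-s}+|A|},\qquad g=\frac{e^s\beta}{b^2}.$$

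Both $b$ and $\beta$ increase with $s$, and they satisfy

$$\beta\le b,\qquad \frac{e^s}{1+|w|}\le\beta,\qquad \frac1{1+|w|}\le\frac{2\beta}b.$$

For $j\ge1$, the $j$th derivatives of $\Psi$ in $w,w^*$ are at most $C(1+|w|)^{-j-1}$. The chain rule gives

$$\partial_X^m\Psi\lesssim g\beta^m\qquad(m\ge1).\tag{10}$$

For $\Psi_\pm$ and for $\partial_s\Psi$, this bound holds for all $m\ge0$.

We claim that, as long as $\max_Xb\beta\le C\ell^{2-\delta}$,

$$\partial_X^m(\psi-\Psi)\lesssim\ell^{-2}e^s\beta^{m+1}\qquad(0\le m\le3).\tag{11}$$

To see this, form $\psi_N=\sum_{j=0}^N\ell^{-2j}\phi^{(j)}$ with $\phi^{(0)}=\Psi$, and solve the equation of motion order by order in $\ell^{-2}$. At $s_0$ take $\phi^{(1)}=\ell^2(\psi-\Psi)$ and $\phi^{(j)}=0$ for $j\ge2$, so that $\psi_N=\psi$ there. We show by induction on $j$, and then on $m$, that

$$\partial_X^m\phi^{(j)}\lesssim\frac{e^s}b(b\beta)^j\beta^m\qquad\text{for }(j,m)\ne(0,0).\tag{12}$$

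For $j=0$ this follows from Eq. (10). For $j\ge1$, $\partial_X^m\phi^{(j)}$ obeys a linear equation with generator $\mathcal F'(\Psi)$ and two kinds of source. One is $\frac i2\partial_X^{m+2}\phi^{(j-1)}$, which satisfies the bound (12) because $\beta\le b$. The others are products, with bounded coefficients, of two or three previously estimated factors whose indices sum to $(j,m)$. These satisfy the bound because $e^s/b\le1$.

The right side of Eq. (12), divided by $e^s$, is nondecreasing for $j\ge1$. Integrating the sources against $Ce^{s-s'}$ therefore costs only a factor $s-s_0\le C\ln\ell$. The initial value contributes $\lesssim e^s$ by Eq. (9). This proves Eq. (12), and summing over $j$ gives Eq. (11) for $\psi_N$.

It remains to compare $\psi_N$ with $\psi$. Since $\beta^2\le b\beta$, each $x$-derivative contributes a small factor $\beta/\ell$. For small $\varepsilon$, $\psi_N$ and its first four $x$-derivatives are therefore bounded by 2. The terms that $\psi_N$ leaves uncancelled in Eq. (1) have order $j>N$. By Eq. (12), their norm in the Sobolev space $H^4(dx)$ is $\lesssim\ell^{p/2-\delta N}$.

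The kinetic term conserves this norm. On the unit $H^4$ ball around $\psi_N$, $\mathcal F$ has a Lipschitz constant independent of $N$. Gronwall's inequality, over an interval $s-s_0\le(K+2)\ln\ell$, gives

$$\|\psi-\psi_N\|_{H^4}\lesssim\ell^{C'+p/2-\delta N},$$

with $C'$ independent of $N$. Choose $N$ so that this is below $\ell^{-K-6}$. The solution then never leaves the unit ball, and Sobolev embedding gives Eq. (11).

The third step extracts the magnetization. Equation (1) implies the exact conservation laws

$$\partial_tM=-\partial_x\,\mathrm{Im}(\psi_+^*\partial_x\psi_+-\psi_-^*\partial_x\psi_-),\qquad \partial_t\mathcal E=\partial_x\,\mathrm{Re}(\partial_t\psi^\dagger\partial_x\psi).\tag{13}$$

Up to an additive constant, $\Psi$ is $e^{i\alpha}\cos\alpha$ times a unit vector with stereographic coordinate $w$. Hence $|d\Psi|^2=4\cos^2\alpha\,|dw|^2/(1+|w|^2)^2$. Evaluating both currents on $\Psi$ turns the rate of change of $\mathcal E/\gamma+iM$ into

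$$\partial_x\frac{4\cos^2\alpha\;w\,\partial_xw^*}{(1+|w|^2)^2}=\partial_tZ,\qquad Z=\cot\alpha\;\partial_x\frac{w\,\partial_xw^*}{1+|w|^2}.\tag{14}$$

The imaginary part of $Z$ is Eq. (4).

For $y\le\ell^{2-\delta}$, Eq. (11) applies everywhere. Its right side equals $\theta g\beta^m$, where $\theta=b^2/\ell^2\le C\ell^{-\delta}$. By Eq. (10), the error in $\partial_tM$ is $\lesssim\ell^{-2}\theta g^2\beta^2\le\ell^{-4}\beta^4$. At $s_0$, both $M$ and $Z$ are $\lesssim e^{2s_0}\le\ell^{-4}$. Integrating in time for $M$, and using Eqs. (10) and (11) directly for the densities, we find

$$n_\pm-|\Psi_\pm|^2\lesssim\theta g^2,\qquad n_0-|\Psi_0|^2\lesssim\theta g,\qquad M-\mathrm{Im}\,Z\lesssim\ell^{-4}\beta^4.\tag{15}$$

The fourth step is the ensemble average. At any point, $(A,\partial_XA,\partial_X^2A)$ is distributed as $(a_0,\,a_1,\,-a_0+\sqrt2a_2)$, up to factors $1+o(1)$ in the coefficients. Here the $a_i$ are independent complex Gaussians of unit variance. Thus $r=|w|^2$ is exponentially distributed with mean $y[1+o(1)]$. The large-$y$ forms of $I_1$ and $I_2$ show that these factors are harmless, uniformly for $y\ge y_0$.

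Since $|\Psi_\pm|^2=(2-Q)r/(1+r)^2$ and $|\Psi_0|^2=1-2|\Psi_\pm|^2$, the leading terms give Eq. (5). For the magnetization,

$$\ell^2\tan\alpha\;\mathrm{Im}\,Z=-\frac{\mathrm{Im}(w^*\partial_X^2w)}{1+r}+\frac{\mathrm{Im}[(w^*\partial_Xw)^2]}{(1+r)^2}.$$

At fixed $a_0$ the two numerators are independent, with zero means and variances $ry$ and $r^2y^2$. Therefore

$$\langle(\mathrm{Im}\,Z)^2\rangle\simeq\ell^{-4}\cot^2\alpha\,(yI_1+y^2I_2).\tag{16}$$

For $y\ge y_0$, the leading standard deviations of the densities are of order $1/b$, and that of $M$ is of order $b/\ell^2$. To bound the errors, note that $\mathrm{Prob}(|A|<a)\le Ca^2$. This implies $\langle\beta^j\rangle\lesssim b^{j-2}$ for $j\ge2$. With $g\le\beta/b$, the root-mean-square errors in Eq. (15) are $\lesssim\theta/b$, $\theta/b$ and $\theta b/\ell^2$. Similarly, the error in $\langle n_\pm\rangle$ is $\lesssim\theta/b^2$, while $I_1\ge1/(Cb^2)$. All these relative errors are $\lesssim\theta$ and so vanish.

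Outside $\Omega$ we use $\|\psi\|_{H^1}^2\le\int[2\mathcal E+(2Q+1)n]\,dx$. The right side is conserved, and its moments are bounded by powers of $\ell$, as are those of $Z$. By the Cauchy–Schwarz inequality, the complement of $\Omega$ contributes less than any power of $1/\ell$ to each average.

Finally, the $+\leftrightarrow-$ symmetry gives $D=\langle M^2\rangle/(2R_{--})$ exactly. Equations (2), (5) and (16) then yield Eq. (6), which completes the proof of the first result.

The fifth step proves the second result. Take $L\le\ell\ln\ell$ and a grid of spacing $(\ln\ell)^{-4}$ in $X$. On $\Omega$, the inequality $\min|A|<(\ln\ell)^{-3}$ forces $|A|<2(\ln\ell)^{-3}$ at one of $O((\ln\ell)^5)$ grid points. This has probability $O(1/\ln\ell)$. Otherwise $\beta\lesssim1$, and Eq. (11) holds up to the time of interest, $y=4\kappa\gamma^2\ell^2$.

By the equation of motion, $\partial_t(\psi-\Psi)$ and its first $X$-derivative are also $\lesssim\ell^{-2}e^s$. The errors in both laws (13) are then $\lesssim\ell^{-4}e^s(g+\ell^{-2}e^s)\lesssim\ell^{-4}$. The initial values are no larger, so $\mathcal E/\gamma+iM-Z\lesssim\ell^{-4}$.

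The continuity equation $\partial_tn=-\mathrm{Im}(\psi^\dagger\partial_x^2\psi)$ gives $n-1\lesssim\ell^{-2}$. At the final time we also have $\partial_x\psi\lesssim\ell^{-2}$, so $\mathcal E-h\lesssim\ell^{-4}$. Expanding $Z$ for large $|w|$, we obtain

$$h/\gamma+iM-\cot\alpha\;\partial_x^2\ln A^*\lesssim\ell^{-4}.\tag{17}$$

By this time the spinor is near the far end of the separatrix. Put $\chi=-e^{-2i\alpha}\psi$, which also solves Eq. (1), and separate the growing and decaying amplitudes $G$ and $B$:

$$(\chi_+,\chi_-^*)=\sqrt2\cos\alpha\,\big[G\,(e^{i\alpha},e^{-i\alpha})+B\,(e^{-i\alpha},e^{i\alpha})\big].\tag{18}$$

For $\ell^{1/2}\le e^s\le C\ell$, Eqs. (3) and (11) give $\chi_0-1\lesssim\ell^{-1}$ and $\partial_X^m\chi_\pm\lesssim e^{-s}$. Equation (1) then reduces to $\partial_sB+B\lesssim\ell^{-1}e^{-s}$. At $e^s=\ell^{1/2}$ the same equations give

$$e^sB+1/A^*\lesssim\ell^{-1},$$

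and integrating $\partial_s(e^sB)$ preserves this estimate up to the final time. There, substituting Eq. (18) in $h$ and $M$ gives

$$h/\gamma+iM+8\gamma\cos^2\alpha\;GB^*\lesssim\ell^{-3}.$$

Comparison with Eq. (17) shows that $GB^*+\partial_x^2\ln A^*/(4\gamma^2)\lesssim\ell^{-3}$. Hence $G/B+\zeta\lesssim\ell^{-1}$. Since $n_\pm=(2-Q)|B|^2|1+e^{\pm2i\alpha}G/B|^2$, Eq. (8) follows.

In distribution, $\zeta$ tends to $\kappa(\sqrt2|a_0|a_2-|a_0|^2-a_1^2)$, which has positive density throughout the complex plane. The limiting polarization is a continuous function of $\zeta$ and equals $\pm1$ at $\zeta=e^{\pm2i\alpha}$. Its support is therefore $[-1,1]$, as claimed.

The same solution determines the nonlocal correlations. Two unit complex Gaussians $a,a'$ with correlation $\rho$ satisfy $\langle L_j(|a|^2)L_k(|a'|^2)\rangle=\delta_{jk}|\rho|^{2k}$, where $L_k$ are the Laguerre polynomials (the Hille–Hardy formula). At fixed $y$ and $(x-x')/\ell$, Eq. (15) therefore gives

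$$S_{ij}\to\sigma_i\sigma_j(2-Q)^2\sum_{k\ge1}d_k^2\,e^{-k(x-x')^2/\ell^2},\qquad d_k=\int_0^\infty\frac{yz\,L_k(z)\,e^{-z}}{(1+yz)^2}\,dz,\tag{19}$$

with $\sigma_\pm=1$ and $\sigma_0=-2$.

The spectral width measured in Ref. [3] is $k_{\rm rms}^2=\langle(\partial_xn_-)^2\rangle/R_{--}$. The error in $\partial_Xn_-$ is $\lesssim\theta g^2\beta$, with root mean square $\lesssim\theta$, while the leading term is of order one. At fixed $r$, the variance of $\partial_Xr$ is $2ry$. Throughout the window of the first result we thus have

$$k_{\rm rms}^2\ell^2\simeq\frac2{I_2-I_1^2}\int_0^\infty dr\,e^{-r/y}\,\frac{r(1-r)^2}{(1+r)^6}.\tag{20}$$

The right side tends to 2 for small $y$ and grows as $y/5$ for large $y$. After saturation, $k_{\rm rms}\simeq e^{\gamma(t-t_*)}/(\sqrt5\,\ell)$. The pattern becomes finer, as observed, because the regions still undergoing their first conversion contract around the near-zeros of $A$.

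To summarize, we have obtained the spin-density correlations of a quenched antiferromagnetic gas through saturation, the law by which the $\pm1$ correlation begins to decay, and the density profiles at the time when local pairing is broken. The proofs concern the uniform truncated Wigner model, and convergence in the noise strength is logarithmic. They follow the ensemble ratio $R_{+-}/R_{--}$ only while its deficit is small. They do not reach the later change of sign of $R_{+-}$, or explain why it came 3.5 times sooner in the experiment than in the simulations of Ref. [3]. The amplitude $G$ found above seeds the next population oscillation and is a starting point for that regime.
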